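# The Seiberg–Witten invariant conjecture for surface singularities with an irreducible hyperplane section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Seiberg–Witten invariant conjecture of Némethi and Nicolaescu for every isolated hypersurface singularity in $\mathbb C^3$ that has a rational homology sphere link and an irreducible hyperplane section. The proof also covers triangular complete intersections of any codimension. These singularities need not be splice-quotients, and no nondegeneracy or symmetry is assumed. The result is sharp, since a known counterexample has a section with two branches. We also recover the semigroup of the section from the resolution graph.

## 1. Introduction

Neumann and Wahl [NW1] asked when the geometric genus of a surface singularity is determined by its link. For rational homology sphere links, Némethi and Nicolaescu [NN1] proposed a formula in terms of the Seiberg–Witten invariant. It fails for some hypersurfaces [LMN], so the problem is to find analytic conditions under which it holds. We show that for a hypersurface one irreducible hyperplane section is enough. We first fix some notation (details are in §3).

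Let $(X,o)$ be a normal surface singularity whose link $\Sigma$ is a rational homology sphere, and let $p_g(X)$ be its geometric genus. Let $\Gamma$ be the graph of a good resolution, with vertex set $\mathcal V$ and canonical cycle $K$. Write $\mathrm{sw}(\Sigma)$ for the Seiberg–Witten invariant of the canonical $\mathrm{Spin}^c$ structure, with the sign convention of [BN]. The number

$$\mathfrak s(\Gamma):=-\mathrm{sw}(\Sigma)-\frac{K^2+|\mathcal V|}{8}$$

depends only on $\Sigma$.

**Theorem 1.0.1.** *Let $(X,o)\subset(\mathbb C^{c+2},0)$ be an isolated singularity given by equations $f_1=\dots=f_c=0$, where*

$$f_i\in\mathbb C\{y,z,x_1,\dots,x_{i-1}\}[x_i]$$

*is a Weierstrass polynomial in $x_i$. Assume that the link is a rational homology sphere and that the set $X\cap\{z=0\}$ is an irreducible curve. Then*

$$p_g(X)=\mathfrak s(\Gamma).\tag{1.0.2}$$

*In particular, (1.0.2) holds for every isolated hypersurface singularity in $\mathbb C^3$ with rational homology sphere link that meets some smooth surface germ in an irreducible curve.*

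**Remark 1.0.3.** The section may be non-reduced. For $c=1$ and a reduced section, $X$ is the total space of an arbitrary one-parameter smoothing of a plane branch. Thus the theorem applies to $g(x,y)+z\,h(x,y,z)$ for any irreducible $g$ and any $h$, whenever the singularity is isolated and $b_1(\Sigma)=0$.

**Remark 1.0.4.** "Irreducible" cannot be replaced by "with at most two branches"; see §8.3. We treat only the canonical $\mathrm{Spin}^c$ structure. We make no claim about hypersurfaces all of whose hyperplane sections are reducible.

The proof is an induction that cuts the graph at a vertex $v$ determined by a branch curve. On the topological side we use the surgery formula of Braun and Némethi [BN]. Its correction term comes from a series attached to $v$, and we must identify this series with a Hilbert series. For splice-quotients that identification is made with end-curve functions, which need not exist here. Instead we show that the graded ring of $v$ is a tower of simple extensions (§4). We then show that every graded piece of such a tower is a monomial module over a monomial curve (§6). The induction runs through the larger class of *triangular pairs*, see (3.4.2).

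Earlier work and consequences are discussed in §2, and examples in §8.

## 2. Application in singularity theory

### 2.1. The Seiberg–Witten invariant conjecture

**Conjecture 2.1.1** ([NN1]). *A $\mathbb Q$-Gorenstein singularity with rational homology sphere link satisfies (1.0.2).*

**Remark 2.1.2.**

1. The conjecture extends the Casson invariant conjecture of [NW1], which concerns complete intersections with integral homology sphere link. The first counterexamples to (2.1.1) are superisolated hypersurfaces [LMN, §4.1].
2. The identity (1.0.2) is known for rational singularities [Ne], for weighted homogeneous ones [NN2], and for splice-quotients [NO1, NO2, BN]. Among hypersurfaces it is also known for Newton nondegenerate ones [Si], and for superisolated ones with unicuspidal tangent cone [BL].
3. The closest earlier result is the main theorem of [NN3], which proves (1.0.2) for $g(x,y)+z^n$ with $g$ irreducible. It is the case $c=1$, $h=z^{n-1}$ of (1.0.3). Its proof computes the topological invariants from the Newton pairs of $g$. Another special family of smoothings of branches, with integral homology sphere links, is shown to be of splice type in [MV].
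4. Theorem (1.0.1) does not follow from the splice-quotient case. Many of the graphs treated in [NN3] already violate the combinatorial conditions required of a splice-quotient [Se]; see also §8.1.

### 2.2. Application

Let $X$ be as in (1.0.1), and let $D$ be the reduced curve $X\cap\{z=0\}$. Take a good resolution on which the strict transform of $D$ meets the exceptional divisor transversally at a smooth point, lying on $E_u$. Let $\delta_w^+$ be the degree of the vertex $w$, increased by one if $w=u$.

Let $E_w^*$ be the dual cycles, $H=H_1(\Sigma;\mathbb Z)$, and $m_w=-(E_u^*,E_w^*)$. If the section is reduced, $m_w$ is the multiplicity of $z$ along $E_w$.

**Theorem 2.2.1.** *The semigroup of values $\mathcal S_D$ of the branch $D$ satisfies*

$$\sum_{a\in\mathcal S_D}t^a=\frac1{|H|}\sum_{\rho\in\widehat H}\ \prod_{w\in\mathcal V}\bigl(1-\rho([E_w^*])\,t^{m_w}\bigr)^{\delta_w^+-2}.\tag{2.2.2}$$

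For smooth $X$ this is the theorem of Campillo, Delgado and Gusein-Zade [CDG] relating the semigroup of a plane branch to its Alexander polynomial. For suspensions, an average of twisted Alexander polynomials of this kind appears in [NN3].

**Corollary 2.2.3.** *For the singularities of (1.0.1), the link determines the geometric genus and the Milnor number, and the signature of the Milnor fibre equals $8\,\mathrm{sw}(\Sigma)$. If $c=1$, the resolution graph with the arrow of $D$ determines the equisingularity type of the plane branch $D$.*

These statements are proved in §7.

## 3. Preliminaries and notations

### 3.1. The resolution graph

The graph $\Gamma$ is a tree of rational curves $E_w$, with self-intersections $b_w$ and degrees $\delta_w$. Let $L$ be the lattice of integral cycles $l=\sum l_wE_w$. The rational cycles $E_w^*$ are defined by $(E_w^*,E_{w'})=\delta_{ww'}$. They generate the dual lattice $L'$, and $H=L'/L$.

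Let $c_\delta(k)$ be the coefficient of $T^k$ in $(1-T)^{\delta-2}$; it is $0$ for $k<0$. For a vertex $v$ put

$$Z_v(t):=\sum_{l\in L}\ \prod_w c_{\delta_w}\bigl(-(l,E_w)\bigr)\,t^{l_v}.$$

### 3.2. The surgery formula

Let $\sum p_at^a$ be a power series. Suppose that for some $d$ the sum $\sum_{a<kd}p_a$ is a polynomial in $k$ for large $k$. The constant term of this polynomial is the *periodic constant* $\operatorname{pc}$ of the series. For a rational function whose finite poles are roots of unity, it equals the value at $1$ of the polynomial part [BN, Lemma 7.0.2].

Averaging over $\widehat H$ shows that the function $\mathcal H_{\sigma_{can},v}(t)$ of [BN] equals $Z_v(t^{|H|})$. So the canonical case of [BN, Theorem 1.0.1] reads

$$\mathfrak s(\Gamma)=\operatorname{pc}Z_v+\sum_i\mathfrak s(\Gamma_i),\tag{3.2.1}$$

where the $\Gamma_i$ are the components of $\Gamma\setminus v$. If $\Gamma$ is a string, then $\mathfrak s(\Gamma)=0$ [NN1].

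### 3.3. Triangular pairs

For real $r$, let $w_r$ be the monomial valuation with $w_r(y)=r$ and $w_r(z)=1$. For rational $r$, let $S_r$ be the germ at the fixed point of the toric surface whose regular monomials are

$$y^iz^j,\qquad i\ge0,\quad ri+j\ge0.$$

Thus $S_0=(\mathbb C^2,0)$. The function $z$ vanishes exactly on the boundary divisor $D_S$ corresponding to $w_r$.

**Definition 3.3.1.** Let $X$ be a normal surface germ and $D\subset X$ an irreducible curve. The pair $(X,D)$ is *triangular* if there is a finite surjection $\pi\colon X\to S=S_r$ with $\pi^{-1}(D_S)=D$, together with a chain of normal domains

$$\mathcal A:=\mathcal O_S[1/z]=\mathcal A_0\subset\mathcal A_1\subset\dots\subset\mathcal A_c=\mathcal O_X[1/z],\qquad \mathcal A_i=\mathcal A_{i-1}[x_i].$$

By normality, $\mathcal A_i$ is free over $\mathcal A_{i-1}$, with a basis of powers of $x_i$.

The components of the branch curve of $\pi$ other than $D_S$ have Puiseux parametrizations $y=\eta(z)$ with $\operatorname{ord}\eta>r$, where $\eta=0$ is allowed. Let $N(\pi)$ be the number of distinct series $\eta$, counting all conjugates.

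If $N(\pi)>0$, their average $\bar\eta$ is a convergent Laurent series of order $>r$, and $y\mapsto y-\bar\eta$ is an automorphism of $S_r$. *We always assume that $\bar\eta=0$.*

We use the following standard fact (Jung). A normal connected finite cover of a toric germ, unramified over the torus, is the toric germ of a larger lattice of exponents. In particular, $X$ is toric if $N(\pi)\le1$.

### 3.4. The counting function

A *resolution of $(X,D)$* is a good resolution as in §2.2, with at least one exceptional curve. We also write $D$ for the strict transform. Let $\xi$ be a local equation of $D$ at $D\cap E_u$.

To a nonzero $h\in\mathcal O_X[1/z]$ attach the pair $(n,a)$, where $n=\operatorname{ord}_Dh$ and $a$ is the order of $(h/\xi^n)|_D$ at $D\cap E_u$. Let $\mathcal S\subset\mathbb Z^2$ be the set of these pairs. Its topological counterpart is the finite sum

$$\zeta(n,a):=\sum_{l\in L,\ l_u=a}\ \prod_w c_{\delta_w^+}\bigl(-(l+nD,E_w)\bigr).\tag{3.4.1}$$

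**Theorem 3.4.2.** *Let $(X,D)$ be a triangular pair such that the link of $X$ is a rational homology sphere. Then:*

(a) *on a suitable resolution of $(X,D)$, the function $\zeta$ is the characteristic function of $\mathcal S$;*

(b) $p_g(X)=\mathfrak s(\Gamma)$.

### 3.5. Acyclic curves and towers

We call an irreducible affine curve *acyclic* if its normalization is a bijection from $\mathbb A^1$. The next result extends the Lin–Zaidenberg theorem [ZL].

**Theorem 3.5.1** (Arzhantsev–Zaidenberg [AZ]). *Let $\mu$ be a finite cyclic group acting linearly on $\mathbb A^2$, freely outside the origin. Every acyclic curve in $\mathbb A^2/\mu$ is the closure of an orbit of a $\mathbb C^*$-action on $\mathbb A^2/\mu$.*

**Definition 3.5.2.** A *tower* is a $\mathbb Z$-graded domain $\mathcal G$ obtained from $\mathbb C[y,z^{\pm1}]$ in finitely many steps $R\subset R[g]$. Here $y$ and $z$ are homogeneous with $\deg z>0$. In each step $g$ is homogeneous, and $1,g,\dots,g^{k-1}$ is an $R$-basis of $R[g]$ for some $k$.

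## 4. The partial resolution and its graded ring

In this section $(X,D)$ is as in (3.4.2) and $N(\pi)\ge2$.

### 4.1. The partial resolution

Let $r'>r$ be the least order of the series $\eta$. Since $\bar\eta=0$, their coefficients of $z^{r'}$ are not all equal.

Let $S'\to S$ be the toric blow-up whose exceptional curve $\bar E$ corresponds to $w_{r'}$. Let $X'$ be the normalization of $S'$ in $X$, and let $E\subset X'$ be the preimage of $\bar E$.

The strict transforms of the curves $y=\eta(z)$ avoid the point $\bar E\cap D_S$. So every point of $X'$ above it is toric and lies on a branch of $D$. Since $D$ is irreducible, there is only one such point; call it $\infty$. Every component of $E$ passes through $\infty$, so $E$ is irreducible.

The divisor $-E$ is $\mathbb Q$-Cartier and ample over $X$. The curve $E$ is rational and unibranch at every point, because the resolution graphs of $X$ are trees of rational curves. Hence *$E\setminus\infty$ is acyclic.* Put $v=\operatorname{ord}_E$.

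Let $M$ be the lattice of exponents of the toric germ $(X',\infty)$. It contains the lattice $M_0$ of exponents of the monomials $y^iz^j$. Write $\chi^m$ for the monomial with exponent $m$, and $m\le m'$ if $\chi^{m'-m}$ is regular at $\infty$.

Every element of $\mathcal O_X[1/z]$ expands at $\infty$ as a series in the $\chi^m$, with exponents bounded below. The valuations $\operatorname{ord}_D$ and $v$ are positive multiples of $w_r$ and $w_{r'}$.

### 4.2. Approximate roots

The following lemma adapts the approximate roots of Abhyankar and Moh [AM]; for quasi-ordinary polynomials compare [GP].

**Lemma 4.2.1.** *There are elements $\varphi_1,\dots,\varphi_h\in\mathcal O_X[1/z]$ and lattices $M_0\subset M_1\subset\dots\subset M_h=M$, with indices $n_l=[M_l:M_{l-1}]$, such that:*

(a) *at $\infty$, $\varphi_l=\chi^{\gamma_l}\cdot\text{unit}$, and $M_l=M_{l-1}+\mathbb Z\gamma_l$;*

(b) *the monomials $\varphi^a=\prod\varphi_l^{a_l}$ with $0\le a_l<n_l$ form an $\mathcal A$-basis of $\mathcal O_X[1/z]$;*

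(c) *for each $l$, either $\varphi_l^{n_l}$ or $\varphi_l^{n_l}-\varphi_{l+1}$ is an $\mathcal A$-combination of basis monomials in $\varphi_1,\dots,\varphi_l$ (the former if $l=h$).*

*Proof.* The normalization of $S'$ in each $\mathcal A_i$ also has a single toric point above $\bar E\cap D_S$. We treat one step $\mathcal A_{i-1}\subset\mathcal A_i=\mathcal A_{i-1}[x]$ and then concatenate the results. During the proof, $M_0\subset M$ denote the two lattices of this step.

Let $G=\operatorname{Hom}(M/M_0,\mathbb C^*)$. The minimal polynomial $f$ of $x$ has the roots $\sigma x$, $\sigma\in G$. The function $x$ separates the fibres over the torus. Therefore

$$x-\sigma x=\chi^{\lambda(\sigma)}\cdot\text{unit}\qquad(\sigma\ne1).$$

For distinct $\sigma,\sigma'\neq1$, the difference of $x-\sigma x$ and $x-\sigma'x$ is again a monomial times a unit. So the exponents $\lambda(\sigma)$ are totally ordered. Let $\lambda_1<\dots<\lambda_h$ be their distinct values.

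Put $G_0=G$ and $G_l=\{1\}\cup\{\sigma:\lambda(\sigma)>\lambda_l\}$. These are subgroups. Let $M_l$ be the annihilator of $G_l$, and put $d_l=[M_{l-1}:M_0]$. The stabilizer of $\chi^{\lambda_l}$ in $G_{l-1}$ is $G_l$, so $M_l=M_{l-1}+\mathbb Z\lambda_l$.

Let $\xi_l$ be the average of $x$ over $G_{l-1}$. Every exponent of $x-\xi_l$ occurs in some $x-\sigma x$ with $\sigma\in G_{l-1}$, and $\lambda_l$ is one of these exponents. Hence $x-\xi_l=\chi^{\lambda_l}\cdot\text{unit}$. It follows that the polynomial

$$q_l(T)=\prod_{\sigma\in G/G_{l-1}}(T-\sigma\xi_l),$$

of degree $d_l$, satisfies $q_l(x)=\chi^{\gamma_l}\cdot\text{unit}$, where

$$\gamma_l\in\lambda_l+M_{l-1},\qquad\gamma_{l+1}=n_l\gamma_l+\lambda_{l+1}-\lambda_l>n_l\gamma_l.$$

The coefficients of $q_l$ are series with exponents in $M_0$. Call a monic polynomial of degree $d_l$ with such coefficients *adapted* if its value at $x$ is $\chi^{\gamma_l}\cdot\text{unit}$.

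We construct adapted polynomials $\varphi_l\in\mathcal A_{i-1}[T]$ by descending induction, starting from $\varphi_{h+1}=f$. Let $q$ be adapted of degree $d_l$, and expand

$$\varphi_{l+1}-q^{n_l}=b_{n_l-1}q^{n_l-1}+\dots+b_0,\qquad\deg b_j<d_l.$$

Fix an irrational $\rho\in(r,r')$, so that $w_\rho$ is injective on $M$, and evaluate at $x$. Expanding $b_j$ in $q_1,\dots,q_{l-1}$ shows that the $w_\rho$-leading exponent of a nonzero $b_j(x)$ lies in $M_{l-1}$. So the nonzero terms on the right have leading exponents in distinct classes modulo $M_{l-1}$.

The left side has leading exponent $n_l\gamma_l\in M_{l-1}$. Hence $w_\rho(b_{n_l-1}(x))>w_\rho(\gamma_l)$. This holds for every such $\rho$, so $b_{n_l-1}(x)/\chi^{\gamma_l}$ is regular and vanishes at $\infty$. Therefore $q+b_{n_l-1}/n_l$ is adapted too.

Replacing $q$ by this polynomial lowers the degree of $b_{n_l-1}$. After finitely many replacements we reach an adapted $q$ with

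$$\deg(\varphi_{l+1}-q^{n_l})<d_{l+1}-d_l.$$

This inequality determines the coefficients of $q$ as polynomials over $\mathbb Q$ in those of $\varphi_{l+1}$. So they lie in $\mathcal A_{i-1}$, and we take $\varphi_l=q$.

Now evaluate the $\varphi_l$ at $x$. Part (a) holds by construction. Parts (b) and (c) follow from the degrees $d_l=n_1\cdots n_{l-1}$ and from $f(x)=0$. ∎

### 4.3. The graded ring

Consider two orders on $M$: the lexicographic order of $(w_r,w_{r'})$, and that of $(w_{r'},w_r)$. The *leading exponent* of a series is its least exponent. Put

$$\mathcal S_M:=\Bigl\{(i,j)+\sum_la_l\gamma_l\ :\ i\ge0,\ j\in\mathbb Z,\ 0\le a_l<n_l\Bigr\},\qquad\mathcal G:=\operatorname{gr}_v\mathcal O_X[1/z].$$

**Lemma 4.3.1.**

(a) *For either order, $\mathcal S_M$ is the set of leading exponents of nonzero elements of $\mathcal O_X[1/z]$.*

(b) *The Hilbert series of $\operatorname{gr}_v\mathcal O_X$ is $P_v(t)=\sum t^{v(m)}$, summed over $m\in\mathcal S_M$ with $\operatorname{ord}_D(m)\ge0$.*

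(c) *$\mathcal G$ is a tower.*

*Proof.* For either order, the leading exponents of $\mathcal A$ are the $(i,j)$ with $i\ge0$. In a sum $\sum c_a\varphi^a$ with $c_a\in\mathcal A$, the nonzero terms have leading exponents in distinct classes modulo $M_0$. So no cancellation occurs. This proves (a).

By normality, $\mathcal O_X$ is the part of $\mathcal O_X[1/z]$ where $\operatorname{ord}_D\ge0$. Its leading exponents for the second order are therefore the $m\in\mathcal S_M$ with $\operatorname{ord}_D(m)\ge0$; each is realized by a product $y^iz^j\varphi^a$. This proves (b).

Let $g_l$ be the initial form of $\varphi_l$. By the absence of cancellation, the $g^a$ form a basis of $\mathcal G$ over $\operatorname{gr}_v\mathcal A=\mathbb C[y,z^{\pm1}]$. Taking initial forms in (4.2.1)(c) gives

$$g_l^{n_l}=\kappa_lg_{l+1}+Q_l,\qquad\kappa_l\in\{0,1\},\quad\kappa_h=0,$$

where $Q_l$ is a combination of basis monomials in $g_1,\dots,g_l$. Let $\mathcal G^{(l)}$ be the span of these monomials.

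Suppose that $\mathcal G^{(l')}$ is a subring, and let $l''>l'$ be the next index with $\kappa_{l''}=0$. The relations express $g_{l'+2},\dots,g_{l''}$ successively as monic polynomials in $g=g_{l'+1}$ over $\mathcal G^{(l')}$. The last relation is then a monic equation for $g$, of degree $k=n_{l'+1}\cdots n_{l''}$. The basis monomials in $g_{l'+1},\dots,g_{l''}$ are monic polynomials in $g$ of degrees $0,\dots,k-1$. So $\mathcal G^{(l'')}=\mathcal G^{(l')}[g]$ is a step as in (3.5.2). ∎

### 4.4. The other points of $E$

Put $\mathcal F_a=\mathcal O_{X'}(-aE)/\mathcal O_{X'}(-(a+1)E)$, a torsion-free sheaf of rank one on $E$.

**Lemma 4.4.1.** *$\mathcal G_a$ is the module of algebraic sections of $\mathcal F_a$ over $E\setminus\infty$. In particular, $\operatorname{Spec}\mathcal G_0=E\setminus\infty$.*

*Proof.* Elements of $\mathcal O_X[1/z]$ have poles only along $E\cup D$, which gives one inclusion. Conversely, a power of $z$ is a section of an ample line bundle $\mathcal O_{X'}(-dE)$, and it vanishes on $E$ only at $\infty$. After multiplication by a high power of this section, any section of $\mathcal F_a$ over $E\setminus\infty$ extends to $E$. By Serre vanishing it then lifts to $X'$. ∎

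**Lemma 4.4.2.** *For $P\in E\setminus\infty$, the germ of $(X',E)$ at $P$ is a triangular pair, with a projection $\pi_P$ such that $N(\pi_P)<N(\pi)$.*

*Proof.* The germ $(E,P)$ is irreducible by §4.1. Let $\bar P\in\bar E$ be the image of $P$.

If $\bar P$ is the second fixed point of $S'$, then $(S',\bar P)=S_{r'}$. The branch curve there comes from the $\eta$ whose coefficient of $z^{r'}$ is $0$.

Otherwise write $r'=b/e$ in lowest terms. Then $(S',\bar P)=S_0$, with coordinates $(y_1,z_1)$ given by $z=z_1^e$ and $y=z_1^b(\beta+y_1)$, for some $\beta\ne0$. The branch curve there comes from the $\eta$ whose coefficient of $z^{r'}$ is $\beta$. In both cases $N$ drops, by §4.1.

The map $S'\to S$ is an isomorphism outside $z=0$. Hence $\mathcal A_i\otimes_{\mathcal A}\mathcal O_{S',\bar P}[1/z]$ is the product, over the points above $\bar P$, of the local rings of the normalization of $S'$ in $\mathcal A_i$, with $z$ inverted. The factors belonging to the images of $P$ form a chain of normal domains, each generated over the preceding one by $x_i$. ∎

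## 5. Additivity formulas. Proof of Theorem (3.4.2)

The main ingredient is the next statement, proved in §6.

**Proposition 5.0.1.** *Let $\mathcal G$ be a tower such that $\operatorname{Spec}\mathcal G_0$ is acyclic. Then there is a coordinate $u$ on the normalization $\mathbb A^1$ such that every nonzero graded piece has the form*

$$\mathcal G_a=h_a\cdot\operatorname{span}\{u^i:i\in I_a\},\qquad h_a\in\mathcal G_a,\quad0\in I_a\subset\mathbb N.\tag{5.0.2}$$

Here $h_0$ is constant, $I_0$ is a numerical semigroup, and $I_a+I_0\subset I_a$. So each $I_a$ contains all large integers.

We prove (3.4.2) by induction on $N(\pi)$.

### 5.1. Strings

Resolve a toric germ by a string $E_1,\dots,E_p$ with $p\ge1$, lying between the boundary divisors $E_0=D$ and $E_{p+1}$. Let $l_0,\dots,l_{p+1}$ be the orders of $\chi^m$ along these curves. This identifies the exponents $m$ with the integer solutions of

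$$l_{i-1}+b_il_i+l_{i+1}=0\qquad(1\le i\le p).\tag{5.1.1}$$

Any two consecutive $l_i$ are coordinates on the lattice of exponents. The pair attached to a function in §3.4 is the pair $(l_0,l_1)$ of its leading exponent, for the order that compares $\operatorname{ord}_D$ first. Also $c_2(k)=0$ for $k\ne0$, so a vertex with $\delta^+=2$ imposes (5.1.1) on the terms of (3.4.1).

Suppose that $N(\pi)\le1$, so that $X$ itself is toric. Then $\mathcal S$ is given by $l_{p+1}\ge0$. The vertex $E_p$ has $\delta^+=1$, and $\zeta(m)=c_1(l_{p+1})$. This proves (a). Part (b) reads $0=0$.

### 5.2. Proof of (a)

Let $N(\pi)\ge2$. Let $P_1,\dots,P_s$ be the points of $E\setminus\infty$ where $X'$ or $E$ is singular, and put $X_j=(X',P_j)$. The graph of $X_j$ is a tree of rational curves. By (4.4.2) and induction, (3.4.2) holds for the pair $(X_j,E)$. Let $\Gamma_j$, $\mathcal S_j$ and $\zeta_j$ be the corresponding data.

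Use these resolutions at the $P_j$, and a string as in §5.1 at $\infty$. We obtain a resolution of $(X,D)$. The strict transform $E_v=E_{p+1}$ of $E$ has $\delta_v=s+1$. Put $e=-b_v$.

By §5.1 we regard $\zeta$ as a function on $M$, and (4.3.1)(a) identifies $\mathcal S$ with $\mathcal S_M$. Use the coordinates $(n,a)=(l_p,l_{p+1})$ on $M$. In (3.4.1), sum first over the coefficients of $l$ on the $\Gamma_j$, keeping fixed those next to $E_v$. This gives

$$\sum_n\zeta(n,a)\,T^{ea-n}=(1-T)^{s-1}\prod_{j=1}^s\ \sum_{a'}\zeta_j(a,a')\,T^{a'}.\tag{5.2.1}$$

We derive the same formula for $\mathcal S_M$. The elements of $\mathcal G_a$ are rational sections of the line bundle $\mathcal O(-aE_v)|_{E_v}$, which has degree $ea$. By (4.3.1)(a), applied to the second order, their orders at $E_v\cap E_p$ are the $n$ with $(n,a)\in\mathcal S_M$.

For $P\in E\setminus\infty$, let $F_P(T)$ be the generating series of the set of their orders at $P$. By (4.4.1), this is also the set of orders of the stalk of $\mathcal F_a$ at $P$. Passing to the analytic stalk does not change it. Hence

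$$F_{P_j}=\sum_{(a,a')\in\mathcal S_j}T^{a'}=\sum_{a'}\zeta_j(a,a')\,T^{a'},\qquad F_P=\frac1{1-T}\ \text{ for all other }P.$$

By §4.1, (4.3.1)(c) and (4.4.1), Proposition (5.0.1) applies. So the sets of orders of $\mathcal G_a$ are:

- $\operatorname{ord}h_a+I_a$ at $u=0$;
- $\operatorname{ord}h_a+\mathbb N$ at every other finite point;
- $\operatorname{ord}h_a-I_a$ at $\infty$.

The orders of $h_a$ add up to $ea$. Therefore

$$\sum_{(n,a)\in\mathcal S_M}T^{ea-n}=\frac1{1-T}\prod_{P\ne\infty}(1-T)F_P(T)=(1-T)^{s-1}\prod_{j=1}^sF_{P_j}(T).$$

Comparison with (5.2.1) proves (a).

### 5.3. Proof of (b)

At the vertex meeting $D$ we have $c_\delta(k)=\sum_{n\ge0}c_{\delta+1}(k-n)$. Hence, by (a) and (4.3.1)(b),

$$Z_v(t)=\sum_{\operatorname{ord}_D(m)\ge0}\zeta(m)\,t^{v(m)}=P_v(t).\tag{5.3.1}$$

We also need the analytic counterpart of (3.2.1):

$$p_g(X)=\operatorname{pc}P_v+\sum_jp_g(X_j).\tag{5.3.2}$$

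This is obtained as in [Ok] and [NO1]; we recall the argument.

Choose $d$ such that $dE$ is Cartier on $X'$, and let $\Theta$ be its pull-back to the resolution. The sections of $\mathcal O(-k\Theta)$ are the $h\in\mathcal O_X$ with $v(h)\ge kd$. The sequence $0\to\mathcal O(-k\Theta)\to\mathcal O\to\mathcal O_{k\Theta}\to0$ gives

$$\sum_{a<kd}\dim\operatorname{gr}_v^a\mathcal O_X=\chi(\mathcal O_{k\Theta})+p_g(X)-h^1(\mathcal O(-k\Theta)).$$

By Riemann–Roch, $\chi(\mathcal O_{k\Theta})$ is a polynomial in $k$ without constant term. For large $k$, Serre vanishing on $X'$ and the Leray spectral sequence give $h^1(\mathcal O(-k\Theta))=\sum_jp_g(X_j)$. The point $\infty$ does not contribute, since it is a rational singularity. This proves (5.3.2).

The components of $\Gamma\setminus v$ are a string and the $\Gamma_j$. By induction $p_g(X_j)=\mathfrak s(\Gamma_j)$. Now (3.2.1), (5.3.1) and (5.3.2) give (b). ∎

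## 6. Proof of (5.0.1)

### 6.1. Reductions

Set $z=1$ in every ring of the tower. We obtain reduced rings graded by $\Lambda=\mathbb Z/(\deg z)$, with the same graded pieces as before. Their nonzero homogeneous elements are not zero divisors. We prove (5.0.2) for these rings by induction along the tower. It is clear for $\mathbb C[y]$.

Consider a step $R\subset R'=R[g]=R[T]/(P)$, with $P$ monic and homogeneous. Put $E=\operatorname{Spec}R_0$ and $E'=\operatorname{Spec}R'_0$.

The map $\operatorname{Spec}R'\to\operatorname{Spec}R$ is finite and flat, hence open. So the quotient map $E'\to E$ is finite, open and surjective. An open map cannot send a unibranch point to a point with several branches. Therefore, if $E'$ is acyclic, so is $E$. Descending from the top, *the degree zero part of every ring in the tower defines an acyclic curve.*

The degrees occurring in $R$ form a subgroup of $\Lambda$. Let $N$ be the order of $\deg g$ modulo this subgroup. The constant term of $P$ is nonzero, so homogeneity makes $P$ a polynomial in $T^N$. Each graded piece of $R'$ is then a power of $g$ times a graded piece of $R[g^N]$. So we may replace $g$ by $g^N$, and assume that

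$$\epsilon:=\deg g\ \text{ occurs in }R,\qquad k:=\deg P\ge2.$$

Assume that (5.0.2) holds for $R$, with coordinate $\tau$ and elements $h_\lambda$. Let $o\in E$ be the point $\tau=0$. Then $E$ is smooth outside $o$. If $E$ is smooth everywhere, all the $I_\lambda$ equal $\mathbb N$, and we may move $o$ to any point.

Put

$$B=\bigoplus_{\lambda\in\langle\epsilon\rangle}R_\lambda,\qquad B'=B[g]=\bigoplus_{\lambda\in\langle\epsilon\rangle}R'_\lambda,\qquad h=h_\epsilon.$$

The cyclic group $\mu$ dual to $\langle\epsilon\rangle$ acts on $C=\operatorname{Spec}B$ and on $C'=\operatorname{Spec}B'\subset C\times\mathbb A^1$, with quotients $E$ and $E'$. It acts faithfully on the factor $\mathbb A^1$.

The function field of $E'$ is generated over that of $E$ by $g/h$, and has degree $k$. On normalizations, $E'\to E$ is thus a polynomial of degree $k$. Consequently

$$\sum_{q\in E}\bigl(k-\#\{\text{preimages of }q\text{ in }E'\}\bigr)=k-1.\tag{6.1.1}$$

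### 6.2. Special points

Let $c\in C$ lie over $q\in E$, and let $\mu_c$ be its stabilizer. The preimages of $q$ in $E'$ are the $\mu_c$-orbits of roots of $P(c,T)$. Call $q$ *special* if $\mu_c\ne1$. This happens exactly when all elements of $B_\epsilon$ vanish at $c$. By (5.0.2), it is equivalent to $h(c)=0$.

**Lemma 6.2.1.** *There is at most one special point, and we may assume that it is $o$.*

*Proof.* The group $\mu_c$ acts freely on the nonzero roots. So a special point has at most $(k+1)/2$ preimages, and it contributes at least $(k-1)/2$ to (6.1.1).

Suppose that there are two special points. Then equality holds at both, and no other point contributes. Thus $k$ is odd, both stabilizers have order $2$, and $P(c,T)$ has simple roots for every $c\in C$. So $P'(g)$ is a homogeneous unit of $B'$. A power of it is a unit of $R'_0$, hence a constant. Therefore $P'(g)$ is constant on each component of $C'$.

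Let $C_1$ be an irreducible component of $C$. Its normalization is a cyclic cover of $\mathbb A^1$. The group of this cover is generated by inertia groups, so it has order at most $2$. Since $k$ is odd, $P$ stays irreducible over the function field of $C_1$. But the relation $P'(g)=\text{const}$ has degree $k-1$ in $g$, a contradiction.

Suppose now that there is exactly one special point $q$, and that $q\ne o$. Then $h^{|\mu|}\in R_0$ is a constant multiple of $(\tau-\tau(q))^j$ with $j\ge1$. Its derivative at $o$ is nonzero, so $E$ is smooth. We may then move $o$ to $q$. ∎

In particular, $h$ is invertible away from the fibre over $o$.

### 6.3. The case where $o$ has one preimage

Here $\tau=u^k$ for a coordinate $u$ on the normalization of $E'$. Adding an element of $B_\epsilon$ to $g$, we may assume that $g$ has trace zero. Then $\gamma=g/h$ is a Laurent polynomial in $u$ with no exponent divisible by $k$.

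Let $\omega$ be a primitive $k$th root of unity. The points with $\tau\ne0$ are not special, so $g$ separates their $k$ preimages. Hence $\gamma(u)-\gamma(\omega u)$ has no zero on $\mathbb C^*$. It is therefore a monomial, and so is $\gamma$.

Away from $o$, multiplication by $h^j$ is an isomorphism from $R_{\lambda-j\epsilon}$ onto $R_\lambda$. So $h^jh_{\lambda-j\epsilon}/h_\lambda$ is a unit of $\mathbb C[\tau^{\pm1}]$, that is, a monomial. It follows that

$$R'_\lambda=\bigoplus_{j<k}g^jR_{\lambda-j\epsilon}$$

is $h_\lambda$ times the span of a set of powers of $u$, with exponents bounded below. This is (5.0.2).

### 6.4. The case where $o$ has several preimages

Fix $c\in C$ over $o$. The polynomial $P(c,T)$ has a nonzero root, which gives a point of $C'$ with trivial stabilizer. Near this point $C'$ is isomorphic to $E'$, hence unibranch. By openness, $C$ is unibranch at $c$.

Away from $o$ the map $C\to E$ is étale. So $C$ is the disjoint union of the translates of the component $C_1$ through $c$. The normalization of $C_1$ is a cyclic cover of $\mathbb A^1$ branched at most at $o$. It is therefore a line, with a coordinate $p$ such that $\tau=p^{|\mu_c|}$, and $\mu_c$ is the stabilizer of $C_1$.

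Consider the reduced plane curve

$$Y=\{P(p,T)=0\}\subset\mathbb A^2.$$

The group $\mu_c$ acts faithfully on both coordinates, hence freely outside the origin. The map $Y/\mu_c\to E'$ is finite and birational, so $Y/\mu_c$ is acyclic. By (3.5.1) it is the closure of an orbit of a $\mathbb C^*$-action. This orbit is not closed, since $\mathbb C^*$ is not acyclic.

After an isogeny, the action lifts to an action on $\mathbb A^2$ that commutes with $\mu_c$. It is linear in suitable coordinates $U,V$ [Gu], and $P$ is an eigenfunction. We claim that one of the following holds:

(i) every critical point of $P$ lies on $Y$;

(ii) $P=Q(U)$, and $Y$ is a union of parallel lines permuted transitively by $\mu_c$.

If $P$ has nonzero weight, Euler's identity gives (i). Suppose that $P$ is invariant. The weights of $U$ and $V$ cannot have the same sign. If they had opposite signs, $Y$ would be the union of the two axes, as these are the only closures of non-closed orbits. But $\mu_c$ commutes with the action, so it cannot exchange the axes. Thus one weight is zero, say that of $U$, and (ii) holds.

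**Lemma 6.4.1.** *The curve $C$ is smooth.*

*Proof.* Otherwise $C$ is singular at $c$, and no element of $B$ has a term linear in $p$. Thus $\partial P/\partial p$ vanishes on the line $p=0$.

In case (i), every root of $\partial P/\partial T\,(0,T)$ is then a root of $P(0,T)$. This forces $P(0,T)$ to have only one root.

In case (ii), $U(0,T)$ is not constant, so $\partial U/\partial p$ vanishes on $p=0$. Since $U$ has no critical points, $U(0,T)$ is linear. Each line of $Y$ then meets $p=0$ once, and these points form a single $\mu_c$-orbit.

In both cases $o$ has only one preimage in $E'$, a contradiction. ∎

So $C$ is a union of disjoint lines, permuted transitively by $\mu$. Let $\lambda$ be a degree occurring in $R$. The sum of the $R_{\lambda'}$ over $\lambda'\in\lambda+\langle\epsilon\rangle$ is a torsion-free graded $B$-module of rank one. It defines an equivariant line bundle on $C$, so it is free on a homogeneous generator.

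Hence $R'_\lambda$ is isomorphic, as an $R'_0$-module, to a graded piece of $B'$. Such a piece is an eigenspace of $\mu_c$ in the coordinate ring of $Y$, and $E'=Y/\mu_c$.

This eigenspace has a basis of eigenfunctions of $\mathbb C^*$. Let $u$ be a coordinate on the normalization of $E'$, centred at the fixed point. The ratio of two basis elements is an eigenfunction in $\mathbb C(u)$, hence a constant times a power of $u$. The exponents are bounded below because the module is finitely generated. This gives (5.0.2) and completes the proof of (5.0.1). ∎

## 7. Proof of Theorems (1.0.1), (2.2.1) and Corollary (2.2.3)

*Proof of Theorem (1.0.1).* Put $\mathcal O_0=\mathbb C\{y,z\}$ and $\mathcal O_i=\mathcal O_{i-1}[x_i]/(f_i)$. The ring $\mathcal O_c=\mathcal O_X$ is normal, since $X$ is an isolated complete intersection singularity. It is free over each $\mathcal O_i$, so the $\mathcal O_i$ are normal domains too. The rings $\mathcal O_i[1/z]$ make $(X,D)$ a triangular pair over $S_0$, and (3.4.2)(b) applies.

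For a hypersurface, let $z$ be an equation of the given smooth surface. Choose the other two coordinates so that the equation of $X$ is, up to a unit, a Weierstrass polynomial in $x_1$. ∎

*Proof of Theorem (2.2.1).* The right side of (2.2.2) does not change under blow-ups of the resolution. Indeed, blowing up a double point of $D\cup\bigcup E_w$ creates a vertex with $\delta^+=2$. Blowing up any other point creates two factors that cancel. So we may use the resolution of (3.4.2)(a).

Averaging over $\widehat H$ keeps exactly the terms that come from integral cycles. The right side is therefore $\sum_a\zeta(0,a)t^a$. By normality, an element of $\mathcal O_X[1/z]$ with $\operatorname{ord}_D=0$ lies in $\mathcal O_X$. So $(0,a)\in\mathcal S$ if and only if $a\in\mathcal S_D$. ∎

*Proof of Corollary (2.2.3).* By [La] and [Du], the Milnor number is $12p_g+K^2+|\mathcal V|$ and the signature is $-8p_g-K^2-|\mathcal V|$. Now use (1.0.2). The last statement follows from (2.2.2), since the semigroup of a plane branch determines its equisingularity type. ∎

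## 8. Examples

### 8.1. Suspensions and iterated covers

In this subsection all singularities are assumed isolated, with rational homology sphere link.

The surface $z^n=g(x,y)$ has an irreducible section in each of the following cases:

- $g$ is irreducible;
- $n$ is prime to the multiplicity of $g$ (take a general plane through the $z$-axis);
- $g$ has a smooth branch (take the cylinder over that branch).

The last case includes $z^2=(y+x^2)(y^3+x^{11})$. Its graph violates the semigroup condition [LMN, §4.3], so it is not a splice-quotient.

The class of (1.0.1) is closed under further covers. Let $X$ belong to it, and let $F\in\mathcal O_X$ have order prime to $n$ along the branch $D$. Then the preimage of $D$ in $\{x_{c+1}^n=F\}$ is irreducible, so (1.0.2) holds for this cover. The construction can be repeated.

### 8.2. The average over characters

Let $X=\{x^2+y^5+z^{2k}=0\}$ with $k$ prime to $5$, and $D=X\cap\{z=0\}$. Then $H=\mathbb Z/5$.

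Only three vertices have $\delta^+\ne2$. One is the central vertex, with $m_w=5$ and trivial class. The other two are the ends of the legs of determinant $5$; they have $m_w=1$, and their classes are opposite generators of $H$. So (2.2.2) reads

$$\frac15\sum_{\omega^5=1}\frac{1-t^5}{(1-\omega t)(1-\omega^{-1}t)}=\frac{1-t^{10}}{(1-t^2)(1-t^5)}.$$

This is the series of the semigroup $\langle2,5\rangle$ of $D$. The term $\omega=1$ alone is not the series of a semigroup, so the twisted terms are essential.

### 8.3. Two branches

Let $f_5$ define the rational plane quintic with two cusps, of multiplicity sequences $[3]$ and $[2,2,2]$. Let $\ell$ be a general linear form. The superisolated singularity $f_5+\ell^6=0$ has a rational homology sphere link, with $p_g=10$ and $\mathfrak s=8$ [LMN, §4.1, case $C_4$].

The line through the two cusps meets the quintic there with multiplicities $3$ and $2$, and nowhere else. In suitable coordinates, the corresponding hyperplane section is

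$$x^3y^2+(x+y)^6=0.$$

Its Newton polygon has the vertices $x^6$, $x^3y^2$ and $y^6$, so it has exactly two branches. Thus the bound of one branch in (1.0.1) is optimal.
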